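\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Ocal{\mathcal O}
\newcommand\Mcal{\mathcal M}
\newcommand\Scal{\mathcal S}
\newcommand\fm{\mathfrak m}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\al{\alpha}
\newcommand\ba{{\bar\alpha}}
\newcommand\la{\lambda}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[Normal shapes over an arbitrary field]{The normal shapes of symplectic and contact forms in divided powers over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skryabin classified the contact forms over divided power algebras in characteristic $p>2$, and the symplectic forms over perfect fields, except for some forms of the 2nd type when $p=2$. We classify the contact forms and the 2nd-type symplectic forms over every field of positive characteristic, for all heights. For the 1st-type forms perfectness cannot be dropped: the problem is wild over every imperfect field.
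\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

The modular Lie algebras of Hamiltonian and contact type go back to Kostrikin and Shafarevich \cite{KSh}. Each is determined by a flag of subspaces and a differential form in divided powers. These forms were classified by Skryabin in a manuscript of 1986, available in English as \cite{Sk}; see also \cite{Sk90} and \cite{St}. Each of the three classifications in \cite{Sk} has its own hypothesis. For contact forms it is $p>2$. For symplectic forms of the 2nd type the field is perfect and $p>2$, although a remark admits $p=2$ when no indeterminate has height 1. For symplectic forms of the 1st type the field is perfect.

The present paper removes the first two hypotheses and shows that the third is necessary.

\begin{itemize}
\item Theorems \ref{5.1} and \ref{5.2} give normal shapes and equivalence criteria for the contact forms and the 2nd-type symplectic forms in all remaining cases, with no restriction on the field or the heights.
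\item For a perfect field of characteristic 2 the answer becomes an explicit list (Theorems \ref{5.3} and \ref{5.4}). Together with \cite{Sk}, this completes the classification over all perfect fields. The lists differ from those for odd $p$ even over an algebraically closed field: there are new contact forms, and one-parameter families of symplectic forms.
\item Over every imperfect field the classification of 1st-type forms contains that of pairs of matrices up to simultaneous similarity (Theorem \ref{6.2}). The uniqueness of decomposition into indecomposable forms fails over $\mathbb F_p(t)$ (Theorem \ref{6.3}).
\end{itemize}

The positive results rest on one theorem of Witt type for spaces with a flag, Theorem \ref{4.6}. One of its invariants lies in a group given by generators and relations. For $p=2$ this cannot be avoided, since the problem includes the similarity of quadratic forms over the ground field. We classify forms, and do not discuss when the corresponding Lie algebras are isomorphic.

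The removal of terms of high degree is taken from \cite{Sk}. The group in Section~\ref{s4} is modelled on Arason's presentation of the quadratic Witt group \cite{Ar}, and Lemma \ref{4.4} adapts the classical proof of Witt cancellation by Eichler transformations. Treating a quadratic form and a linear mapping as one object is in the spirit of \cite{Pe}. Sanderson \cite{Sa} described the Borel orbits of quadratic forms over a quadratically closed field of characteristic 2; for such fields and complete flags this overlaps with Proposition \ref{4.7}. Lebedev \cite{Le} related 1-forms in characteristic 2 to bilinear forms, using equivalences that involve no flag. The non-alternating Hamiltonian forms classified in \cite{KKC,KK} are different objects from ours. The wildness of triples of skew-symmetric matrices, on which Theorem \ref{6.2} is modelled, is the subject of \cite{BLS}.

\medskip
We follow the notation of \cite{Sk}. Let $K$ be a field of characteristic $p>0$, and $E=E_0\supseteq E_1\supseteq\dots$ a flag, eventually zero, in a finite-dimensional space. Fix a compatible basis $x_1,\dots,x_n$. The \emph{height} $m_i$ is the least $s$ with $x_i\notin E_s$. The algebra $\widehat\Ocal$ consists of the formal series in the monomials $x_1^{(r_1)}\cdots x_n^{(r_n)}$, and $\Ocal$ is spanned by the monomials with all $r_i<p^{m_i}$. Let $\fm\subset\Ocal$ be the maximal ideal, $\fm^2$ its square, and $\fm^{(j)}$ the span of the monomials of degree $\ge j$ in $\Ocal$. The de Rham complex with coefficients in $\Ocal$ is $\Om$. A hat indicates the analogous object for $\widehat\Ocal$. Put
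\[
U=\{u\in\widehat\Ocal^\times\mid u^{-1}du\in\Om^1\}.
\]

A \emph{symplectic form} is a closed form in $u\Om^2$, where $u\in U$, whose value at the origin is non-degenerate. It has the \emph{1st type} if $u\in\Ocal$, and the \emph{2nd type} otherwise. A form $\om\in\Om^1$ is \emph{contact} if its value $\xi\in E$ at the origin is non-zero and the value of $d\om$ at the origin is non-degenerate on $\Ker\xi\subset E^*$. This restates the determinant condition of \cite[\S3]{Sk}.

Let $G$ be the group of automorphisms of $\Ocal$ that respect divided powers. Symplectic forms are \emph{conjugate} if they lie in one $G$-orbit. Contact forms are \emph{equivalent} if they lie in one orbit of $\Ocal^\times\rtimes G$.

\section{Divided powers, automorphisms, classes of units}\label{s1}

For $f,h\in\widehat\fm$ we shall use the rules \cite[\S1]{Sk}
\begin{gather*}
(f+h)^{(r)}=\sum_if^{(i)}h^{(r-i)},\qquad f^{(r)}f^{(s)}=\binom{r+s}rf^{(r+s)},\\
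(f^{(p)})^{(r)}=f^{(pr)},\qquad (fh)^{(r)}=0\ \text{ for } r\ge p .
\end{gather*}
Put $\exp f=\sum_rf^{(r)}$, and
\[
C_k=\{f\in\fm\mid f^{(p^k)}\in\Ocal\}=\fm^2\oplus\langle x_j^{(p^\ell)}\mid \ell+k<m_j\rangle ;
\]
the second equality is \cite[Proposition 1.1]{Sk}. Let $G'\subseteq G$ consist of the $\sigma$ with $\sigma f-f\in\fm^2$ for all $f\in\Ocal$.

The following facts are proved in \cite{Sk} for every $K$ and $p$. The numbers in brackets refer to that paper, whose restriction $p>2$ enters only with its Propositions 2.7 and 3.5.

\begin{proposition}[\cite{Sk}]\label{1.1}\leavevmode
\begin{enumerate}
\item[(a)] {\rm[1.6, 1.7]} The mapping $\sigma\mapsto(\sigma x_i)$ is a bijection of $G$ onto the set of tuples $y_i\in C_{m_i-1}$ with $\det(\partial_iy_j)$ invertible. The action of $G$ extends to $\widehat\Ocal$ and commutes with divided powers.
\item[(b)] {\rm[1.4, 1.16]} The mapping $\exp$ takes sums to products, and $\exp\fm^2=1+\fm^2$. Every coset in $U/\Ocal^\times$ contains exactly one element of the shape $\exp\bigl(\sum c_ix_i^{(p^{m_i})}\bigr)$ with $c_i\in K$. We call such elements \emph{reduced}.
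\item[(c)] {\rm[1.9, 1.17]} The cohomology of $\Om$ is the exterior algebra on the classes of the forms $dx_i^{(p^{m_i})}$. For $u\in U\setminus\Ocal$ the complex $u\Om$ is acyclic.
\item[(d)] {\rm[2.6]} The $G'$-orbit of a symplectic form $\om\in u\Om^2$ is $\om+d(u\fm^{(2)}\Om^1)$.
\item[(e)] {\rm[3.4]} Contact forms congruent modulo $\fm^{(2)}\Om^1$ are equivalent.
\end{enumerate}
\end{proposition}

Let $V=E^*$, with dual basis $v_1,\dots,v_n$ and flag $V_s=\langle v_i\mid m_i\le s\rangle$. Let $\St\subseteq GL(V)$ be the stabilizer of this flag. For $\sigma\in G$ write
\begin{equation}\label{e1.1}
\sigma x_i\equiv\sum_j\ \sum_{0\le\ell\le m_j-m_i}g_{ij\ell}\,x_j^{(p^\ell)}\pmod{\fm^2}.
\end{equation}
The \emph{linear part} of $\sigma$ is the operator $g\colon v_j\mapsto\sum_ig_{ij0}v_i$. By (a), the operator $g\in\St$ and the coefficients with $\ell\ge1$ can be prescribed arbitrarily.

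\begin{lemma}\label{1.2}
$(\sigma x_i)^{(p^{m_i})}\equiv\sum_{j,\ell}g_{ij\ell}^{p^{m_i}}\,x_j^{(p^{\ell+m_i})}\pmod{\fm^2}$.
\end{lemma}

\begin{proof}
If $f\in C_{m_i-1}$, then $f^{(r)}\in\fm$ for $0<r<p^{m_i}$. Hence $f\mapsto f^{(p^{m_i})}$ is additive on $C_{m_i-1}$ modulo $\fm^2$. It annihilates every product of two elements of $\fm$. Apply it to \eqref{e1.1}.
\end{proof}

Let $K_\infty$ be the perfect closure of $K$. For $u\in\exp\bigl(\sum c_ix_i^{(p^{m_i})}\bigr)\Ocal^\times$ define a $K$-linear mapping
\[
\la_u\colon V\to K_\infty,\qquad \la_u(v_i)=c_i^{1/p^{m_i}}.
\]
By (b) we have $\la_{uu'}=\la_u+\la_{u'}$, and $\la_u=0$ if and only if $u\in\Ocal^\times$.

\begin{lemma}\label{1.3}
If $u=\exp(ax_j^{(p^\ell)})$ with $a\in K$ and $0\le\ell\le m_j$, then $\la_u=a^{1/p^\ell}x_j$.
\end{lemma}

\begin{proof}
For $\ell=m_j$ this is the definition. For $f\in\fm$ we have $\exp f=\bigl(\sum_{r<p}f^{(r)}\bigr)\exp f^{(p)}$, and the first factor lies in $\Ocal^\times$. So for $\ell<m_j$ we may replace $(a,\ell)$ by $(a^p,\ell+1)$.
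\end{proof}

Define an increasing chain of $K$-subspaces of $K_\infty$ by
\[
\Lambda_s(u)=\sum_{1\le\ell<s}\la_u(V_{s-\ell})^{1/p^\ell},\qquad s\ge1 .
\]
In particular $\Lambda_1(u)=0$.

\begin{lemma}\label{1.4}
Let $\sigma$ run over the elements of $G$ with a given linear part $g$. Then $\la_{\sigma u}-\la_u\circ g$ runs over all linear mappings $\nu$ such that $\nu(V_s)\subseteq\Lambda_s(u)$ for every $s$. Moreover, $\Lambda_s(\sigma u)=\Lambda_s(u)$.
\end{lemma}

\begin{proof}
We may take $u$ reduced. Lemmas \ref{1.2}, \ref{1.3} and (b) give
\[
\la_{\sigma u}(v_j)=\sum_{i,\ell}\bigl(c_ig_{ij\ell}^{p^{m_i}}\bigr)^{1/p^{\ell+m_i}}
=\la_u(gv_j)+\sum_{\ell\ge1}\la_u(w_{j\ell})^{1/p^\ell}.
\]
Here the $w_{j\ell}=\sum_ig_{ij\ell}v_i$ are arbitrary vectors of $V_{m_j-\ell}$. This proves the first claim. Since $\Lambda_{s-\ell}(u)^{1/p^\ell}\subseteq\Lambda_s(u)$, it follows that $\Lambda_s(\sigma u)\subseteq\Lambda_s(u)$. Applying $\sigma^{-1}$ gives the opposite inclusion.
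\end{proof}

For $\psi\in\widehat\Om^1$ write $\psi\equiv d\xi_\psi+\sum\beta_{ij}x_idx_j$ modulo $\widehat\fm^{(2)}\widehat\Om^1$, where $\xi_\psi\in E$. Consider on $V$ the forms
\[
\beta_\psi=\sum\beta_{ij}\,x_i\otimes x_j,\qquad b_\psi(v,w)=\beta_\psi(v,w)-\beta_\psi(w,v),\qquad q_\psi(v)=\beta_\psi(v,v).
\]
Thus $b_\psi$ is the value of $d\psi$ at the origin. If $\xi_\psi=0$ and $\sigma$ has linear part $g$, then $\beta_{\sigma\psi}=\beta_\psi\circ g$, where $g$ is substituted in both arguments.

\begin{lemma}\label{1.5}
Let $k\ge1$. The forms $\beta_{dh}$ with $h\in\fm^{(2)}\cap C_{k-1}$ are exactly the symmetric forms $\beta$ if $p>2$, and the symmetric forms with $\beta(v,v)=0$ for all $v\in V_k$ if $p=2$.
\end{lemma}

\begin{proof}
Only the quadratic part of $h$ matters. The products $x_ix_j$ with $i\ne j$ lie in $C_{k-1}$ and contribute $x_i\otimes x_j+x_j\otimes x_i$. The monomial $x_j^{(2)}$ contributes $x_j\otimes x_j$. It lies in $C_{k-1}$ always if $p>2$, and exactly for $m_j>k$ if $p=2$.
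\end{proof}

\section{The orbits of 2nd-type symplectic forms}\label{s2}

Let $\om\in u\Om^2$ be a symplectic form of the 2nd type, with $u$ reduced. A \emph{potential} of $\om$ is a form $\Psi\in u\fm\Om^1$ with $d\Psi=\om$.

\begin{lemma}\label{2.1}
A potential $\Psi$ exists, and all potentials are the forms $\Psi+c\,du+d(uh)$ with $c\in K$, $h\in\fm^{(2)}$. We have $\beta_{d(uh)}=\beta_{dh}$. The form $\beta_{du}$ is zero if $p>2$, and equals $\sum_{m_i=1}c_i\,x_i\otimes x_i$ if $p=2$. In the latter case $q_{du}=\la_u^2$ on $V_1$.
\end{lemma}

\begin{proof}
By Proposition \ref{1.1}(c), $\om$ has a primitive in $u\Om^1$, unique up to adding $d(uf)$ with $f\in\Ocal$. Since $u\equiv1$ modulo $\widehat\fm^{(2)}$, the value of $d(uf)$ at the origin is the linear term of $f$. This gives the first assertion and the formula for $\beta_{d(uh)}$. The rest follows from $du=u\sum c_ix_i^{(p^{m_i}-1)}dx_i$.
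\end{proof}

\begin{proposition}\label{2.2}
Let $\om,\om'$ be 2nd-type forms with reduced units $u,u'$ and potentials $\Psi,\Psi'$. They are conjugate if and only if $\Lambda_s(u)=\Lambda_s(u')$ for all $s$, and there are $g\in\St$ and $c\in K$ such that
\begin{enumerate}
\item[(i)] $b_{\Psi'}=b_\Psi\circ g$;
\item[(ii)] $(\la_{u'}-\la_u\circ g)(V_s)\subseteq\Lambda_s(u)$ for all $s$;
\item[(iii)] when $p=2$, $\ q_{\Psi'}=(q_\Psi+c\la_u^2)\circ g$ on $V_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\om'=\sigma\om$, and let $g$ be the linear part of $\sigma$. Lemma \ref{1.4} gives (ii) and the equality of the $\Lambda_s$. The form $\sigma^{-1}\Psi'$ is a potential of $\om$, so Lemma \ref{2.1} yields
\[
\beta_{\Psi'}=(\beta_\Psi+c\beta_{du}+\beta_{dh})\circ g,\qquad h\in\fm^{(2)}.
\]
Now (i) and (iii) follow from Lemma \ref{1.5} with $k=1$.

Conversely, replacing $\Psi$ by $\Psi+c\,du$ we may assume $c=0$. By Lemma \ref{1.4} there is $\sigma$ with linear part $g$ and $\la_{\sigma u}=\la_{u'}$. Then $\sigma\Psi\in u'\fm\Om^1$. The form $\beta_{\Psi'}-\beta_{\sigma\Psi}$ is symmetric, and for $p=2$ its diagonal vanishes on $V_1$. So it equals $\beta_{dh}$ for some $h\in\fm^{(2)}$. Hence
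\[
\Psi'-\sigma\Psi-d(u'h)\in u'\fm^{(2)}\Om^1,
\]
and $\om'$ is conjugate to $\sigma\om$ by Proposition \ref{1.1}(d).
\end{proof}

\section{The orbits of contact forms}\label{s3}

For a contact form $\om$ put
\[
Z=\Ker\xi_\om\subset V,\qquad Z_s=Z\cap V_s,\qquad k=\min\{s\mid \xi_\om(V_s)\ne0\}.
\]
Then $\xi_\om\in E_{k-1}\setminus E_k$. The data attached to a second form $\om'$ carry primes.

\begin{proposition}\label{3.1}
Contact forms $\om,\om'$ are equivalent if and only if $k=k'$ and there are $c\in K^\times$ and a linear bijection $g\colon Z'\to Z$ with $gZ'_s=Z_s$ for all $s$, such that $b_{\om'}=c\,b_\om\circ g$ on $Z'$ and, when $p=2$, $\ q_{\om'}=c\,q_\om\circ g$ on $Z'_k$.
\end{proposition}

\begin{proof}
Write $\xi=\xi_\om$. If $f\equiv c+y$ modulo $\fm^{(2)}$, where $y\in E$, then
\begin{equation}\label{e3.1}
\xi_{f\om}=c\xi,\qquad\beta_{f\om}=c\beta_\om+y\otimes\xi .
\end{equation}
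If $\sigma\in G$ has linear part $g$, then $\sigma\xi=\xi\circ g+h$ with $h\in\fm^{(2)}\cap C_{k-1}$, by Proposition \ref{1.1}(a). Therefore
\begin{equation}\label{e3.2}
\xi_{\sigma\om}=\xi\circ g,\qquad\beta_{\sigma\om}=\beta_\om\circ g+\beta_{dh}.
\end{equation}
These formulas and Lemma \ref{1.5} prove necessity.

For sufficiency, replace $\om$ by $c\om$, so that $c=1$. Choose $v,v'\in V_k$ with $\xi(v)=\xi'(v')=1$, and extend $g$ by $gv'=v$. Then $g\in\St$ and $\xi\circ g=\xi'$. After a linear change of variables we may assume that $g=1$ and $\xi=\xi'=x_1$, so $m_1=k$.

The form $\gamma=\beta_{\om'}-\beta_\om$ is symmetric on $Z$, and for $p=2$ its diagonal vanishes on $Z_k$. Let $\gamma_0$ be the symmetric form which agrees with $\gamma$ on $V\times Z$ and has $\gamma_0(v_1,v_1)=0$. Then $\gamma=\gamma_0+y\otimes\xi$ for some $y\in E$. By Lemma \ref{1.5}, $\gamma_0=\beta_{dh}$ with $h\in\fm^{(2)}\cap C_{k-1}$. Let $\sigma\in G$ send $x_1$ to $x_1+h$ and fix the other $x_i$. By \eqref{e3.1} and \eqref{e3.2},
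\[
(1+y)\,\sigma\om\equiv\om'\pmod{\fm^{(2)}\Om^1},
\]
and Proposition \ref{1.1}(e) applies.
\end{proof}

\section{Normal shape of a marked space with respect to a flag}\label{s4}

In this section $V$ denotes an arbitrary finite-dimensional space. Fix a $K$-space $A$, subspaces $L_1\subseteq L_2\subseteq\dots$ of $A$, and an additive mapping $\iota\colon K\to A$ with $\iota(c^2z)=c\,\iota(z)$ for all $c,z\in K$. Taking $c=-1$ shows that $2\iota=0$. In particular, $\iota=0$ for $p>2$.

A \emph{marked space} is a space $V$ with an exhaustive flag $0=V_0\subseteq V_1\subseteq\dots$, a non-degenerate alternating form $b$, and a mapping $Q\colon V\to A$ such that
\[
Q(cv)=cQ(v),\qquad Q(v+w)=Q(v)+Q(w)+\iota\bigl(b(v,w)\bigr).
\]
An \emph{isomorphism} $g\colon V\to V'$ is a linear bijection which respects the flags and the alternating forms and satisfies
\[
Q'(gv)-Q(v)\in L_s\qquad\text{for all } s \text{ and } v\in V_s .
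\]
Orthogonal sums are denoted by $\perp$.

A \emph{type} is a pair $\al=(s,t)$ of positive integers. Put
\[
\ba=(t,s),\qquad V[\al]=V_s\cap V_{t-1}^\perp,\qquad L_\al=L_s .
\]
Write $(s_1,t_1)\preceq(s,t)$ if $s_1\le s$ and $t_1\ge t$. The bar reverses this order. Both $V[\al]$ and $L_\al$ increase with $\al$. Directly from the definition,
\begin{equation}\label{e4.1}
b(V[\al],V[\gamma])\ne0\quad\Longrightarrow\quad\bar\gamma\preceq\al .
\end{equation}
An \emph{$\al$-pair} is a pair $(e,f)$ with $e\in V[\al]$, $f\in V[\ba]$ and $b(e,f)=1$. We then say that $e$ has type $\al$ and $f$ has type $\ba$.

\begin{lemma}\label{4.1}
Every non-zero marked space contains an $\al$-pair for some $\al$. For any such pair, $V$ is the orthogonal sum of the marked space $Ke+Kf$ and its orthogonal complement.
\end{lemma}

\begin{proof}
Take $s$ least with $V_s\ne0$, and $0\ne e\in V_s$. Take $t$ least with $b(e,V_t)\ne0$, and $f\in V_t$ with $b(e,f)=1$. This is an $(s,t)$-pair.

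For any $(s,t)$-pair, the orthogonal projection onto $Ke+Kf$ is $v\mapsto b(v,f)e-b(v,e)f$. For $v\in V_r$ the first coefficient vanishes unless $r\ge s$, and the second unless $r\ge t$. So the projection preserves every $V_r$.
\end{proof}

The plane $Ke+Kf$ is determined by $\al$, $x=Q(e)$ and $y=Q(f)$. We denote it by $\langle x,y\rangle_\al$. Any $x,y\in A$ occur, with $Q(ce+c'f)=cx+c'y+\iota(cc')$. We call $\langle0,0\rangle_\al$ a \emph{zero plane}.

By the lemma, $V$ has a \emph{frame}, that is, a basis made of mutually orthogonal pairs. The space $V[\al]$ is spanned by the frame vectors of types $\preceq\al$. Hence the number $n_\al$ of frame vectors of type $\al$ does not depend on the frame. These numbers are the invariants of \cite[Corollary 4.4]{Sk}. Put $\Pi=\{\al\mid n_\al>0\}$.

The following \emph{moves} take frames to frames. Here $(e,f)$ is an $\al$-pair of the frame and $c\in K$.
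\begin{enumerate}
\item[(I)] Replace $(e,f)$ by $(ce,c^{-1}f)$, where $c\neq0$, or by the $\ba$-pair $(f,-e)$.
\item[(II)] If $\al\preceq\ba$, replace $f$ by $f+ce$.
\item[(III)] If $(e_1,f_1)$ is another pair of the frame, of type $\gamma\preceq\al$, replace $e$ by $e+ce_1$ and $f_1$ by $f_1-cf$.
\end{enumerate}
Under the same conditions they give isomorphisms
\begin{gather}
\langle x,y\rangle_\al\cong\langle cx,c^{-1}y\rangle_\al\cong\langle y,-x\rangle_\ba,\label{e4.2}\\
\langle x,y\rangle_\al\cong\langle x,\,y+cx+\iota(c)\rangle_\al,\label{e4.3}\\
\langle x,y\rangle_\al\perp\langle x_1,y_1\rangle_\gamma\cong\langle x+cx_1,y\rangle_\al\perp\langle x_1,y_1-cy\rangle_\gamma .\label{e4.4}
\end{gather}
By the definition of an isomorphism we also have
\begin{equation}\label{e4.5}
\langle x,y\rangle_\al\cong\langle x+l,y\rangle_\al\qquad\text{for } l\in L_\al .
\end{equation}

\begin{lemma}\label{4.2}
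Up to the order of their pairs, any two frames are connected by moves.
\end{lemma}

\begin{proof}
By induction on $\dim V$, it suffices to bring a given $\al$-pair $(\tilde e,\tilde f)$ into a given frame. The expansions of $\tilde e$ and $\tilde f$ involve only vectors of types $\preceq\al$ and $\preceq\ba$, respectively. Since $b(\tilde e,\tilde f)\ne0$, some frame vector occurs in $\tilde e$ while its partner occurs in $\tilde f$. Its type must be $\al$. After moves (I), it is the first vector of an $\al$-pair $(e,f)$ and has coefficient 1 in $\tilde e$.

Suppose that a vector $e_1$ of another pair occurs in $\tilde e$ with coefficient $c\neq0$. By (I) we may assume that it comes first in its pair. Move (III) kills this coefficient and changes no other coefficient of $\tilde e$ except that of $f$. Repeating this, we reach $\tilde e=e+zf$. If $z\ne0$, then $\ba\preceq\al$, and (I), (II) allow us to replace $e$ by $\tilde e$.

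The vector $f$ has not changed in this process. Now $e=\tilde e$, so $f$ has coefficient 1 in $\tilde f$. The same process with the roles interchanged turns $f$ into $\tilde f$ and leaves $e$ unchanged.
\end{proof}

For $\al\in\Pi$ let $N_\al\subseteq A$ be the linear span of $L_\al$ and $Q(V[\al])$. These subspaces increase with $\al$ and are isomorphism invariants. If $\ba\not\preceq\al$, then $V[\al]$ is isotropic by \eqref{e4.1}. If $\ba\preceq\al$, then $V[\al]$ contains an $\al$-pair. So for any frame
\begin{equation}\label{e4.6}
N_\al=L_\al+\sum_{\text{type of }e\,\preceq\,\al}K\,Q(e)+
\begin{cases}\iota(K)&\text{if }\ba\preceq\al,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $e$ runs over frame vectors.

Let $T$ be the abelian group generated by symbols $[x,y]_\al$, where $\al\in\Pi$, $x\in N_\al$, $y\in N_\ba$, subject to the following relations, in which $c\in K$:
\begin{enumerate}
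\item[(T1)] $[x,y]_\al$ is additive in $x$ and in $y$, and $[cx,y]_\al=[x,cy]_\al$;
\item[(T2)] $[x,y]_\al=-[y,x]_\ba$;
\item[(T3)] $[x,y]_\gamma=[x,y]_\al$ if $\gamma\preceq\al$, $x\in N_\gamma$, $y\in N_\ba$;
\item[(T4)] $[x,cx+\iota(c)]_\al=0$ if $\al\preceq\ba$;
\item[(T5)] $[x,y]_\al=0$ if $x\in L_\al$.
\end{enumerate}
This group depends on $V$ only through $\Pi$ and the subspaces $N_\al$. Put
\[
\kappa(V)=\sum[Q(e),Q(f)]_\al\in T,
\]
where the sum runs over the pairs of a frame and $\al$ is the type of the pair.

\begin{lemma}\label{4.3}
The element $\kappa(V)$ does not depend on the frame and is an isomorphism invariant.
\end{lemma}

\begin{proof}
The effect of the moves is given by \eqref{e4.2}--\eqref{e4.4}. They preserve the sum: (I) by (T1) and (T2), (II) by (T1) and (T4), (III) by (T1) and (T3). Apply Lemma \ref{4.2}. An isomorphism takes frames to frames and changes the value of $Q$ on a vector of type $\al$ by an element of $L_\al$. By (T5) and (T2) this does not affect the sum.
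\end{proof}

\begin{lemma}\label{4.4}
If $V\perp\langle0,0\rangle_\al\cong V'\perp\langle0,0\rangle_\al$, then $V\cong V'$.
\end{lemma}

\begin{proof}
Let $\al=(s,t)$. Call an $\al$-pair \emph{null} if $Q(e)\in L_\al$ and $Q(f)\in L_\ba$. It suffices to show that two null $\al$-pairs $(e,f)$, $(e_1,f_1)$ in one marked space have isomorphic orthogonal complements. Write $(e,f)\sim(e_1,f_1)$ for this property.

Suppose that $e=e_1$. The mapping $v\mapsto v-b(v,f_1)e$ is an isometry from the first complement onto the second, with inverse $v\mapsto v-b(v,f)e$. It changes $Q(v)$ by $-b(v,f_1)Q(e)$. A vector in the $r$-th term of the flag is orthogonal to $f$ and $f_1$ unless $r\ge s$. In the latter case $e$ lies in the $r$-th term and $Q(e)\in L_r$. So the mapping is an isomorphism. The case $f=f_1$ is symmetric.

If $c=b(e,f_1)\ne0$, it follows that
\[
(e,f)\sim(e,c^{-1}f_1)\sim(c^{-1}e,f_1)\sim(e_1,f_1).
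\]
The case $b(e_1,f)\ne0$ is symmetric. So let $b(e,f_1)=b(e_1,f)=0$. If $b(f,f_1)=0$, then $Q(f+f_1)\in L_\ba$ and
\[
(e,f)\sim(e,f+f_1)\sim(e_1,f+f_1)\sim(e_1,f_1).
\]
If $b(e,e_1)=0$, use $e+e_1$ in the same way. If both $b(f,f_1)$ and $b(e,e_1)$ are non-zero, then $\al=\ba$ by \eqref{e4.1}. In this case $(f_1,-e_1)$ is a null $\al$-pair with the same complement as $(e_1,f_1)$. Since $b(e,-e_1)\ne0$, a previous case applies to it.
\end{proof}

Fix $\Pi$ and the family $(N_\al)$, and consider all marked spaces with these data. Identify two of them if they become isomorphic after adding to each some zero planes with types in $\Pi$. Let $\Scal$ be the resulting set of classes. For $\al\in\Pi$, $x\in N_\al$, $y\in N_\ba$, adding the plane $\langle x,y\rangle_\al$ preserves the data, by \eqref{e4.6}. This defines commuting operators $\tau_\al(x,y)$ on $\Scal$.

\begin{lemma}\label{4.5}
The rule $[x,y]_\al\mapsto\tau_\al(x,y)$ defines an action of $T$ on $\Scal$.
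\end{lemma}

\begin{proof}
Consider $V\perp\langle x,0\rangle_\al$. By \eqref{e4.2} and \eqref{e4.4}, we may add to $x$ any multiple of $Q(e)$, where $e$ is a frame vector of $V$ of type $\preceq\al$. Since the second entry is zero, this leaves the planes of $V$ unchanged. By \eqref{e4.5} we may add to $x$ any element of $L_\al$. If $\ba\preceq\al$, then \eqref{e4.2} and \eqref{e4.3} allow us to add any element of $\iota(K)$. In view of \eqref{e4.6}, $x$ can be made zero. Hence
\[
\tau_\al(x,0)=1,\qquad\tau_\al(0,y)=\tau_\ba(y,0)=1 .
\]
Now \eqref{e4.4} with $c=1$ and $y_1=y$ gives
\[
\tau_\al(x,y)\,\tau_\gamma(x_1,y)=\tau_\al(x+x_1,y)\qquad(\gamma\preceq\al,\ x_1\in N_\gamma).
\]
For $\gamma=\al$ this is additivity in the first argument, and it shows that the operators are invertible. For $x=0$ it is (T3). The rest of (T1), and (T2), follow from \eqref{e4.2}. Finally, \eqref{e4.3} and \eqref{e4.5} give
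\[
\tau_\al(x,cx+\iota(c))=\tau_\al(x,0)=1,\qquad\tau_\al(l,y)=\tau_\al(0,y)=1,
\]
which are (T4) and (T5).
\end{proof}

We call the numbers $n_\al$, the subspaces $N_\al$ and the element $\kappa$ \emph{the invariants} of a marked space.

\begin{theorem}\label{4.6}
Two marked spaces are isomorphic if and only if they have the same invariants.
\end{theorem}

\begin{proof}
Necessity has been shown. Let $V,V'$ have the same invariants, and let $\{V\},\{V'\}$ be their classes in $\Scal$. By Lemma \ref{4.5},
\[
\kappa(V')\cdot\{V\}=\{V\perp V'\}=\kappa(V)\cdot\{V'\}.
\]
Since $\kappa(V)=\kappa(V')$ and $T$ is a group, $\{V\}=\{V'\}$. Thus $V\perp H\cong V'\perp H'$, where $H,H'$ are sums of zero planes. The numbers $n_\al$ of $V$ and $V'$ agree, so $H\cong H'$. Cancel the planes one at a time by Lemma \ref{4.4}.
\end{proof}

We now make one case explicit. Let $K$ be perfect of characteristic 2, put $\wp(z)=z^2+z$, and let
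\begin{equation}\label{e4.7}
A=K,\qquad\iota(z)=\sqrt z,\qquad L_s=0\ \text{ for } s\le k,\qquad L_s=K\ \text{ for } s>k,
\end{equation}
for some \emph{cut-off} $k\ge1$. Fix the numbers $n_\al$. Represent $(s,t)\in\Pi$ with $s\le t$, and also $(t,s)$, by the segment $[s,t]$ of the real line. A \emph{diagram} consists of the following two items.
\begin{enumerate}
\item[1)] A set $\Mcal$, possibly empty, of such segments with $s<t$ and $s\le k$, none of which contains another. Let $X$ be the union of these segments and of all points $s$ with $(s,s)\in\Pi$.
\item[2)] A class $a_C\in K/\wp(K)$ for each connected component $C$ of $X$ contained in $[1,k]$.
\end{enumerate}

A \emph{model} of the diagram is obtained from the sum of zero planes with the given $n_\al$ in two steps. First, for each $[s,t]\in\Mcal$ and each one-point component $[s,t]\subseteq[1,k]$ of $X$, replace one plane of type $(s,t)$ by $\langle1,0\rangle_{(s,t)}$. Second, for each $C$ as in 2), choose one of these new planes whose segment lies in $C$, and replace its second entry by the square root of a representative of $a_C$.

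\begin{proposition}\label{4.7}
In the situation \eqref{e4.7}, every marked space is isomorphic to a model of exactly one diagram, and all models of one diagram are isomorphic.
\end{proposition}

\begin{proof}
Each $N_{(s,t)}$ is $0$ or $K$, and it is $K$ whenever $s\ge t$ or $s>k$. On the remaining types the order $\preceq$ is reverse inclusion of segments. So the family $(N_\al)$ is determined by the set $\Mcal$ of maximal segments among those with $s<t$, $s\le k$ and $N_{(s,t)}=K$. By \eqref{e4.6}, a model of a diagram gives back the set $\Mcal$ of that diagram.

Next we compute $T$. Call $I=[s,t]$ \emph{active} if $N_{(s,t)}=K$. Symbols belonging to other segments vanish. For active $I$ put $z_I=[1,z]_{(s,t)}$. Relations (T1) and (T2) say that $z_I$ is additive in $z$ and that
\[
[x,y]_{(s,t)}=[y,x]_{(t,s)}=(xy)_I .
\]
Since $x(cx+\sqrt c\,)=\wp(x\sqrt c\,)$, relation (T4) says that $z_I=0$ for $z\in\wp(K)$. Relation (T5) says that $z_I=0$ if $I\not\subseteq[1,k]$.

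Relation (T3) says that $z_I=z_J$ whenever the active segments $I,J$ meet. Indeed, a non-trivial instance of (T3) has $N_\gamma=N_\ba=K$. Then $N_\al=N_{\bar\gamma}=K$, so both segments are active; and the segments of comparable types meet. Conversely, if $[s_1,t_1]$ meets $[s,t]$, then $(s_1,t_1)\preceq(t,s)$.

Thus $T$ is a direct sum of copies of $K/\wp(K)$, one for each component of the union of active segments that lies in $[1,k]$. An active segment is a point, or lies in a member of $\Mcal$, or lies to the right of $k$. So these components are exactly the $C$ of item 2). Since $\sqrt a\equiv a$ modulo $\wp(K)$, a model has $\kappa=(a_C)$. Apply Theorem \ref{4.6}.
\end{proof}

\section{The normal shapes of the contact forms and the 2nd-type symplectic forms}\label{s5}

Again $V=E^*$. Given a partition of a set of indices into pairs $(i_1,i_1'),\dots,(i_r,i_r')$, denote the partner of $i$ by $i'$ and put
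\[
\theta=x_{i_1}dx_{i_1'}+\dots+x_{i_r}dx_{i_r'} .
\]
For contact forms the set is $\{1,\dots,n\}\setminus\{i_0\}$ for some $i_0$. For symplectic forms it is $\{1,\dots,n\}$.

Contact forms with $p>2$ are classified over any field by \cite[Theorem 5.2]{Sk}. For $p=2$ and a contact form $\om$, take
\[
A=K^{1/2},\qquad\iota(z)=\sqrt z,\qquad L_s=0\ \text{ for } s\le k,\qquad L_s=A\ \text{ for } s>k,
\]
with $k$ as in Section \ref{s3}. Let $Z(\om)$ be the marked space $Z$ with flag $(Z_s)$, form $b_\om$ and $Q=\sqrt{q_\om}$.

\begin{theorem}[$K$ is any field of characteristic 2]\label{5.1}
Every contact form is equivalent to a form
\begin{equation}\label{e5.1}
dx_{i_0}+\theta+\sum_{i\ne i_0,\ m_i\le m_{i_0}}a_i\,x_idx_i,\qquad a_i\in K .
\end{equation}
Contact forms $\om,\om'$ are equivalent if and only if $k=k'$ and, for some $c\in K^\times$, the marked spaces $Z(c\om)$ and $Z(\om')$ have the same invariants.
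\end{theorem}

\begin{proof}
The condition of Proposition \ref{3.1} says that $k=k'$ and $Z(\om')\cong Z(c\om)$ for some $c$. So the criterion follows from Theorem \ref{4.6}. The form \eqref{e5.1} has $k=m_{i_0}$, and its marked space is the sum of the planes $\langle\sqrt{a_i},\sqrt{a_{i'}}\,\rangle_{(m_i,m_{i'})}$, where absent coefficients are zero. By Lemma \ref{4.1} and \eqref{e4.5}, every $Z(\om)$ is isomorphic to such a sum.
\end{proof}

Let $\om$ be a 2nd-type form with reduced unit $u$ and potential $\Psi$. Make $V$, with the form $b_\Psi$, into a marked space $V(\Psi)$ as follows. For $p>2$ take
\[
A=K_\infty,\qquad\iota=0,\qquad L_s=\Lambda_s(u),\qquad Q=\la_u .
\]
For $p=2$ take
\begin{gather*}
A=K_\infty\oplus K^{1/2},\qquad\iota(z)=(0,\sqrt z\,),\qquad Q=(\la_u,\sqrt{q_\Psi}\,),\\
L_1=0,\qquad L_s=\Lambda_s(u)\oplus K^{1/2}\ \text{ for } s>1 .
\end{gather*}

\begin{theorem}[$K$ is any field of positive characteristic]\label{5.2}
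Every 2nd-type symplectic form is conjugate to a form
\begin{equation}\label{e5.2}
d\Bigl(\exp\Bigl(\sum c_ix_i^{(p^{m_i})}\Bigr)\Bigl(\theta+\sum_{m_i=1}a_i\,x_idx_i\Bigr)\Bigr),
\end{equation}
where $a_i,c_i\in K$, not all $c_i$ vanish, and all $a_i=0$ if $p>2$.

Two 2nd-type forms with reduced units $u,u'$ and potentials $\Psi,\Psi'$ are conjugate if and only if $\Lambda_s(u)=\Lambda_s(u')$ for all $s$ and, for some $c\in K$, the marked spaces $V(\Psi+c\,du)$ and $V(\Psi')$ have the same invariants. If $p>2$ or $\la_u(V_1)=0$, one may take $c=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{2.1}, conditions (i)--(iii) of Proposition \ref{2.2} say that $g$ is an isomorphism $V(\Psi')\to V(\Psi+c\,du)$. The parameter $c$ has no effect if $p>2$ or $\la_u(V_1)=0$. So the criterion follows from Theorem \ref{4.6}.

By Lemma \ref{4.1}, after a linear change of variables preserving the flag, the $v_i$ form a frame, so that $b_\Psi=b_\theta$ for a suitable partition. Take for the $c_i$ the coefficients of the reduced unit, and for $p=2$ put $a_i=q_\Psi(v_i)$. Proposition \ref{2.2} with $g=1$ and $c=0$ shows that the form is conjugate to \eqref{e5.2}.
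\end{proof}

\noindent\textbf{Remarks.}
1) The invariants are read off from the normal shapes. For \eqref{e5.2} the $v_i$ form a frame with $\la_u(v_i)=c_i^{1/p^{m_i}}$. If $p=2$ and $m_i=1$, then $q_\Psi(v_i)=a_i$, and adding $c\,du$ replaces $a_i$ by $a_i+cc_i$.

2) For $p>2$ the group $T$ is a quotient of the finite-dimensional space $\bigoplus_\al(N_\al/L_\al)\otimes_K(N_\ba/L_\ba)$ by a subspace. If all heights equal $m$, the invariants reduce to the subspace $N=\la_u(V)\subseteq K^{1/p^m}$ and the bivector $\kappa\in\bigwedge^2N$. So over an imperfect field there are infinitely many classes, in contrast with \cite[Theorem 5.1]{Sk}.

3) Let $p=2$, and let all heights be equal. By Proposition \ref{3.1}, the classes of contact forms correspond to the similarity classes of non-singular quadratic forms of dimension $n-1$. For $n>1$, the relations (T1)--(T5) then become Arason's presentation \cite{Ar} of the quadratic Witt group of $K$.

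\medskip
We turn to the explicit lists. Fix $i_0$ and a partition of the other indices, and put $k=m_{i_0}$. Order each pair so that $m_i\le m_{i'}$, and call $[m_i,m_{i'}]$ its \emph{segment}. Choose a set $M$, possibly empty, of pairs with $m_i\le k$ and $m_i<m_{i'}$, such that the segment of one pair in $M$ is never contained in the segment of another. Let $X$ be the union of their segments and of the one-point segments of all pairs.

For every component $C\subseteq[1,k]$ of $X$, choose $a_C\in K$ and a pair $(j_C,j_C')$ with segment in $C$. This pair must belong to $M$ unless $C$ is a point. Let $J$ consist of the $j_C$ and the first indices of the pairs in $M$.

\begin{theorem}[$K$ is perfect of characteristic 2]\label{5.3}
Every contact form is equivalent to a form
\begin{equation}\label{e5.3}
dx_{i_0}+\theta+\sum_{j\in J}x_jdx_j+\sum_Ca_C\,x_{j_C'}dx_{j_C'} .
\end{equation}
Two such forms are equivalent if and only if they have the same height $m_{i_0}$, the same segments of pairs counted with multiplicities, the same set of segments of the pairs in $M$, and the same classes of the $a_C$ in $K/\wp(K)$.
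\end{theorem}

\begin{proof}
Multiplication by $\sqrt c$ is an isomorphism $Z(c\om)\to Z(\om)$. So the class of $\om$ is determined by $k$ and the isomorphism class of $Z(\om)$. We are in the situation \eqref{e4.7}, and the marked spaces of the forms \eqref{e5.3} are the models of Proposition \ref{4.7}.
\end{proof}

For example, if $m_2\le m_1$ and $m_2<m_3$, then
\[
dx_1+x_2dx_3\qquad\text{and}\qquad dx_1+x_2dx_3+x_2dx_2
\]
are inequivalent, even over an algebraically closed field.

\begin{theorem}[$K$ is perfect of characteristic 2]\label{5.4}
Every 2nd-type symplectic form is conjugate to a form
\begin{equation}\label{e5.4}
d\bigl(\exp(x_{i_0})\,(\theta+\chi)\bigr),
\end{equation}
where $i_0\in\{1,\dots,n\}$ and one of the following holds:
\begin{enumerate}
\item $\chi=0$;
\item $\chi=x_jdx_j$, where $m_j=1<m_{j'}$ and $i_0\notin\{j,j'\}$;
\item $\chi=x_jdx_j+a\,x_{j'}dx_{j'}$, where $m_j=m_{j'}=1$, $i_0\notin\{j,j'\}$ and $a\in K\setminus\wp(K)$;
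\item $\chi=a\,x_{i_0'}dx_{i_0'}$, where $m_{i_0'}=1$ and $a\in K^\times$.
\end{enumerate}
A complete system of invariants consists of the heights $m_{i_0}$ and $m_{i_0'}$, the unordered pairs $\{m_i,m_{i'}\}$ counted with multiplicities, the number of the case, and in addition: the height $m_{j'}$ in case {\rm(2)}, the class of $a$ in $K/\wp(K)$ in case {\rm(3)}, and $a$ itself in case {\rm(4)}.
\end{theorem}

\begin{proof}
Let $\om$ have reduced unit $u$ and potential $\Psi$. Put $\la=\la_u\in V^*$, and let $k$ be least with $\la(V_k)\ne0$. Then $\Lambda_s(u)=0$ for $s\le k$, and $\Lambda_s(u)=K$ for $s>k$. Refine the flag by setting
\[
V^\sharp_s=V_s\ \ (s<k),\qquad V^\sharp_k=V_k\cap\Ker\la,\qquad V^\sharp_{s+1}=V_s\ \ (s\ge k).
\]
In all cases $V_1^\sharp=V_1\cap\Ker\la$. With this flag, $b_\Psi$ and $Q=\sqrt{q_\Psi}$, we get a marked space $V^\sharp(\om)$ in the situation \eqref{e4.7} with cut-off 1.

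Two quadratic forms on $V_1$ with the same polar form differ by the square of a linear form. Hence they differ by a multiple of $\la^2$ exactly when they agree on $V_1^\sharp$. Proposition \ref{2.2} therefore reads as follows.

\smallskip
$(*)$ \emph{The forms $\om,\om'$ are conjugate if and only if $k=k'$ and some isomorphism $g\colon V^\sharp(\om')\to V^\sharp(\om)$ satisfies $\la\circ g=\la'$ on $V_k$.}
\smallskip

For \eqref{e5.4} we have $\la=x_{i_0}$ by Lemma \ref{1.3}, and $\beta_\Psi=\beta_{\theta+\chi}$ for the displayed potential.

For cut-off 1 there are two kinds of diagrams. Either $\Mcal$ consists of one segment $[1,t]$ and there is no $a_C$, or $\Mcal$ is empty and there is at most one $a_C$. By Proposition \ref{4.7}, $V^\sharp(\om)$ is therefore isomorphic to a sum of zero planes and at most one further plane. That plane is $\langle1,0\rangle_{(1,t)}$ with $t>1$, or $\langle1,\sqrt a\,\rangle_{(1,1)}$ with $a\notin\wp(K)$. Here we use that $\langle1,0\rangle_{(1,1)}$ is isomorphic to a zero plane, by \eqref{e4.2} and \eqref{e4.3}.

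After a linear change of variables, the $v_i$ form the corresponding frame. Since $\dim V^\sharp_{k+1}/V^\sharp_k=1$, exactly one of them, say $v_{i_0}$, lies in $V^\sharp_{k+1}\setminus V^\sharp_k$. On $V_k$ we have $\la=cx_{i_0}$ with $c\ne0$. Replacing $v_{i_0},v_{i_0'}$ by $c^{-1}v_{i_0},cv_{i_0'}$ makes $c=1$. If these two vectors span a zero plane, nothing else changes, and $(*)$ gives case (1), (2) or (3). Otherwise they span the plane $\langle1,0\rangle_{(1,k+1)}$, and we obtain case (4) with $a=c^2$.

The listed data, except for $a$ in case (4), are determined by $k$, the numbers $n_\al$ of $V^\sharp(\om)$ and its diagram. So they are invariants. In case (4), consider the vectors $v\in V_1^\sharp$ with $b_\Psi(v,\cdot)=\la$ on $V_k$. They form the coset $v_{i_0'}+(V_1^\sharp\cap V_k^\perp)$. The subspace here is spanned by the $v_j$ with $m_j=1$ and $m_{j'}>k$. It is orthogonal to $v_{i_0'}$, and $q_\Psi$ vanishes on it. Hence $q_\Psi(v)=a$ for all such $v$, and $a$ is an invariant by $(*)$.

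Conversely, if the data of two forms \eqref{e5.4} agree, then a permutation of the basis gives an isomorphism as in $(*)$. In case (3) it must be combined with \eqref{e4.3} on the plane $Kv_j+Kv_{j'}$.
\end{proof}

For example, with two indeterminates $x,y$ of height 1, the forms
\[
d\bigl(\exp(x^{(2)})(x\,dy+a\,y\,dy)\bigr)=\exp(x^{(2)})(1+axy)\,dx\wedge dy,\qquad a\in K,
\]
are pairwise non-conjugate. Multiplying a form of case (4) by $c\in K^\times$ replaces its invariant $a$ by $a/c$. By contrast, for $p>2$ and $K$ perfect, a 2nd-type form is conjugate to all its non-zero multiples \cite[Theorem 5.1]{Sk}.

\section{The 1st-type symplectic forms over an imperfect field}\label{s6}

For perfect $K$, Theorems 7.2 and 7.3 of \cite{Sk} state that a 1st-type form decomposes uniquely into indecomposable forms in disjoint sets of indeterminates, and list the indecomposable forms. We show that neither result extends to arbitrary fields.

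Let all heights equal $m$, and put $\pi=p^m$. For a matrix $g$, let $g^{[\pi]}$ be obtained by raising each entry to the power $\pi$. For alternating matrices $B,C$ with $B$ invertible, put
\[
\om(B,C)=\sum_{i<j}\bigl(B_{ij}\,dx_i\wedge dx_j+C_{ij}\,dx_i^{(\pi)}\wedge dx_j^{(\pi)}\bigr).
\]
This is a symplectic form of the 1st type.

\begin{lemma}\label{6.1}
If $\sigma\in G$ has linear part $g$, then the value of $\sigma\om(B,C)$ at the origin has matrix $g^\top Bg$, and its cohomology class has matrix $(g^{[\pi]})^\top Cg^{[\pi]}$. The forms $\om(B,C)$ and $\om(B',C')$ are conjugate if and only if these two matrices equal $B'$ and $C'$ for some $g\in GL_n(K)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{1.2} and Proposition \ref{1.1}(c), and it gives necessity. Conversely, take $\sigma$ with the given linear part. Then $\om(B',C')-\sigma\om(B,C)=d\psi$, where $\psi\in\Om^1$ and $b_\psi=0$. The terms of $\psi$ with constant and linear coefficients make up a closed form. Subtracting it, we may assume $\psi\in\fm^{(2)}\Om^1$. Apply Proposition \ref{1.1}(d).
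\end{proof}

\begin{theorem}[$K$ is any imperfect field]\label{6.2}
To each pair $(P,R)$ of $r\times r$ matrices over $K$ one can assign a 1st-type form $\om_{P,R}$ in $4r$ indeterminates of height $1$, so that $\om_{P,R}$ and $\om_{P',R'}$ are conjugate if and only if the pairs $(P,R)$ and $(P',R')$ are simultaneously similar.
\end{theorem}

\begin{proof}
Fix $\vartheta\in K\setminus K^p$. For a matrix $S$ of size $2r$ put $\widetilde S=\left(\begin{smallmatrix}0&S\\-S^\top&0\end{smallmatrix}\right)$. Define
\[
X=\begin{pmatrix}0&0\\0&I\end{pmatrix},\qquad Y=\begin{pmatrix}P&I\\0&R\end{pmatrix},\qquad
\om_{P,R}=\om\bigl(\widetilde I,\ \widetilde X^{[p]}+\vartheta\,\widetilde Y^{[p]}\bigr),
\]
and let $Y'$ correspond to $(P',R')$. The elements $1,\vartheta$ are linearly independent over $K^p$. So by Lemma \ref{6.1} the two forms are conjugate if and only if some invertible $g$ satisfies
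\begin{equation}\label{e6.1}
g^\top\widetilde Ig=\widetilde I,\qquad g^\top\widetilde Xg=\widetilde X,\qquad g^\top\widetilde Yg=\widetilde{Y'} .
\end{equation}
If $P'=h^{-1}Ph$ and $R'=h^{-1}Rh$, take $g=\diag\bigl((h^{-1})^\top,(h^{-1})^\top,h,h\bigr)$.

Conversely, \eqref{e6.1} implies that the pair
\[
\mathsf X=\widetilde I^{-1}\widetilde X=X^\top\oplus X,\qquad\mathsf Y=\widetilde I^{-1}\widetilde Y=Y^\top\oplus Y
\]
is simultaneously similar to the corresponding pair for $(P',R')$. Put $\mathsf D=(1-\mathsf X)\mathsf Y\mathsf X$. Then
\[
\mathsf D=0\oplus\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad
\mathsf{YD}=0\oplus\begin{pmatrix}0&P\\0&0\end{pmatrix},\qquad
\mathsf{DY}=0\oplus\begin{pmatrix}0&R\\0&0\end{pmatrix}.
\]
So the rules $\mathsf Dv\mapsto\mathsf{YD}v$ and $\mathsf Dv\mapsto\mathsf{DY}v$ define operators on the image of $\mathsf D$, with matrices $P$ and $R$. Hence $(\mathsf X,\mathsf Y)$ determines $(P,R)$ up to simultaneous similarity.
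\end{proof}

\begin{theorem}[$K=\mathbb F_p(t)$]\label{6.3}
There is a 1st-type form in eight indeterminates of height $3$ which has two decompositions into indecomposable forms that do not coincide up to order and conjugacy of the summands.
\end{theorem}

\begin{proof}
Here $\pi=p^3$, and $1,t,\dots,t^5$ are linearly independent over $K^\pi$. Let $\Gamma_0,\dots,\Gamma_5$ be a basis of the alternating $4\times4$ matrices over $\mathbb F_p$, with $\Gamma_0$ invertible. For $a\in K^\times$ put
\[
\om_a=\om\Bigl(a\Gamma_0,\ a^\pi\sum_it^i\,\Gamma_i\Bigr).
\]
By Lemma \ref{6.1}, the cohomology class of a conjugate of $\om_a$ has matrix $\sum_it^i(a\,g^\top\Gamma_ig)^{[\pi]}$.

If this matrix were block diagonal with two non-empty blocks, all the $g^\top\Gamma_ig$ would be so too. This is impossible, as they span the alternating matrices. Thus $\om_a$ is indecomposable.

If $\om_a$ is conjugate to $\om_{a'}$, then $a\,g^\top\Gamma g=a'\Gamma$ for every alternating $\Gamma$. Taking $\Gamma$ of rank 2, we see that $g$ preserves every plane in $K^4$. So $g$ is a scalar and $a'/a$ is a square. In particular, $\om_{1+t}$ is conjugate neither to $\om_1$ nor to $\om_t$.

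On the other hand, $h=\left(\begin{smallmatrix}1&t\\1&-1\end{smallmatrix}\right)$ satisfies
\[
h^\top\diag(1,t)\,h=\diag\bigl(1+t,\ t(1+t)\bigr).
\]
Lemma \ref{6.1} with $g=h\otimes I_4$ shows that the sum of $\om_1$ and $\om_t$ in disjoint sets of indeterminates is conjugate to the sum of $\om_{1+t}$ and $\om_{t(1+t)}$.
\end{proof}

\end{document}
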